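\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Scale-invariant point singularities of stationary\\ shear-thickening flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every exponent $2<p<7/3$ the stationary Navier-Stokes equations of a power-law fluid have infinitely many scale-invariant solutions which are smooth in $\R^3\setminus\{0\}$. We prove the same in the half space, and in every circular cone, under the no-slip condition. For $p<11/5$ the solutions in the whole space satisfy the unforced equations across the origin. Together with a theorem of \v{S}ver\'ak for $p=2$, this shows that for $2\le p<3$ a very weak solution can have an isolated scale-invariant singularity if and only if $2<p<11/5$.
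\end{abstract}

\section{Introduction}

The stationary flow of an incompressible power-law fluid in three dimensions is governed by
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&-\dive S(Du)+u\cdot\nabla u+\nabla P=0,\\
&\dive u=0,
\end{aligned}
\right.
\qquad S(Du)=2\big(2|Du|^2\big)^{\frac{p-2}{2}}Du,
\end{equation}
where $Du$ is the symmetric part of $\nabla u$. The case $p=2$ is the Navier-Stokes system, and for $p>2$ the fluid is called shear-thickening. For $1<p<3$, the map $u(x)\mapsto \ell^a u(\ell x)$, $P(x)\mapsto\ell^{2a}P(\ell x)$ takes solutions to solutions, where
\[
a=\frac{p-1}{3-p}.
\]
The scale-invariant solutions are those for which $u$ is $(-a)$-homogeneous and $P$ is $(-2a)$-homogeneous. We call them $(-a)$-homogeneous solutions. They are the basic models of a point singularity.

For $p=2$, Landau \cite{Landau} found explicit $(-1)$-homogeneous solutions, each driven by a nonzero point force at the origin. Tian and Xin \cite{TianXin} showed that they are the only axisymmetric ones smooth in $\R^3\setminus\{0\}$, and \v{S}ver\'ak \cite{Sverak} removed the symmetry assumption. His motivation included the question whether a very weak solution can have a scale-invariant singularity. Here a \emph{very weak solution} of \eqref{NS} in $\R^3$ is a divergence free field $u\in L^2_{loc}\cap W^{1,p-1}_{loc}$ such that
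\[
\int_{\R^3}\big(S(Du)-u\otimes u\big):\nabla\varphi\,dx=0
\]
for all divergence free $\varphi\in C_c^\infty(\R^3,\R^3)$. His classification gives a negative answer.

\medskip
\noindent\textbf{Theorem A (\cite{Sverak})} \emph{Let $p=2$. A $(-1)$-homogeneous very weak solution of \eqref{NS} in $\R^3$ which is smooth away from the origin is zero.}
\medskip

The corresponding problem in a half space with the no-slip condition was also raised in \cite{Sverak}. Kang, Miura and Tsai \cite{KMT} proved that for $p=2$ it has no nonzero axisymmetric solution.

We consider these two problems for $p>2$. To our knowledge, neither has been treated before for this range. We show that both answers change as soon as $p$ exceeds $2$.

Let $(r,\theta,\phi)$ be spherical coordinates, with $\theta$ measured from the positive $x_3$-axis, and let $e_r,e_\theta,e_\phi$ be the associated orthonormal frame. All our solutions are axisymmetric and have no swirl, that is,
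\[
u=r^{-a}\big(u_r(\theta)e_r+u_\theta(\theta)e_\theta\big).
\]

\begin{thm}\label{thm1}
Let $2<p<\frac73$. There is a sequence $(u^j,P^j)\in C^\infty(\R^3\setminus\{0\})$ of $(-a)$-homogeneous axisymmetric no-swirl solutions of \eqref{NS}, invariant under reflection in $\{x_3=0\}$, such that $Du^j$ vanishes nowhere. As $j\to\infty$, the value $u^j_r(0)$ and the number of sign changes of $u^j_r$ tend to infinity.
\end{thm}

For $0<\theta_0<\pi$, let $K_{\theta_0}=\{r>0,\ \theta<\theta_0\}$. The cone $K_{\pi/2}$ is the half space.

\begin{thm}\label{thm2}
Let $2<p<\frac73$ and $0<\theta_0<\pi$. There is a sequence $(u^j,P^j)\in C^\infty(\overline{K_{\theta_0}}\setminus\{0\})$ of $(-a)$-homogeneous axisymmetric no-swirl solutions of \eqref{NS} in $K_{\theta_0}$ such that
\[
u^j=0\quad\text{on }\partial K_{\theta_0}\setminus\{0\},
\]
and $Du^j$ vanishes nowhere. As $j\to\infty$, the value $u^j_r(0)$ and the number of sign changes of $u^j_r$ tend to infinity.
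\end{thm}

Theorem \ref{thm1} and Theorem A together answer the question about very weak solutions for all $p\in[2,3)$.

\begin{cor}\label{cor1}
Let $2\le p<3$. System \eqref{NS} has a nonzero $(-a)$-homogeneous very weak solution in $\R^3$ which is smooth away from the origin if and only if $2<p<\frac{11}{5}$. In that range there are infinitely many. They are unbounded near the origin and belong to $W^{1,q}_{loc}(\R^3)$ for all $1\le q<\frac32(3-p)$.
\end{cor}

\begin{rmk}
The theorems are not perturbations of the Newtonian case, and $p-2$ need not be small. The solutions consist of many thin conical jets separated by layers of inflow. The construction needs $a>1$, see Remark \ref{rmk2}. It gives no information for $p<2$, and it does not decide the Newtonian half space problem without axisymmetry.
\end{rmk}

We mention some related work. For $p=2$, partial rigidity results for rotated and discretely self-similar solutions were obtained by Shi and Zhang \cite{ShiZhang}, and forced homogeneous flows in the half space were studied by Wang, Xie and Zhang \cite{WXZ}. Irregular solutions of a different kind come from convex integration. Zhao \cite{Zhao} constructed compactly supported stationary $L^2$ solutions for $p=2$. Burczak, Modena and Sz\'ekelyhidi \cite{BMS} proved non-uniqueness of distributional solutions of the time-dependent power-law system for $p<11/5$.

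Our proof uses shooting with two parameters, a method which goes back to McLeod and Serrin \cite{MS}. The limit equation which controls the shooting is a power-law version of the Falkner-Skan equation with parameter less than $-1$. Oscillating solutions of the classical equation in that range were studied by Hastings and Troy \cite{HT}.

Section 2 reduces \eqref{NS} to a system of ordinary differential equations with a small parameter and identifies its limit. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor1} are proved in Section 3. The properties of the limit system used there are proved in Section 4.

\section{Reduction of equations}

Fix $2<p<\frac73$, so that $1<a<2$, and fix $\theta_0\in(0,\pi)$. Set
\[
\kappa=2-a\in(0,1),\qquad \lambda=2a-2>0,\qquad \sigma(\tau)=|\tau|^{\frac1{p-1}}\sgn\tau .
\]
Note that $\kappa+\lambda=a$. For $0<\eps<1$ we look for solutions of the form
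\begin{equation}\label{ansatz}
u=Mr^{-a}\big(f(\xi)e_r+\eps v(\xi)e_\theta\big),\qquad \xi=\frac{\theta}{\eps},\qquad M=\eps^{-\frac{p}{3-p}}.
\end{equation}
The constant $M$ is chosen so that $(M/\eps)^{p-1}=\eps M^2$. A prime denotes $d/d\xi$, and
\[
\rho=\frac{\sin\eps\xi}{\eps},\qquad k=\frac{\rho'}{\rho}=\eps\cot\eps\xi .
\]

The condition $\dive u=0$ reads $v'+kv=-\kappa f$. When it holds, the nonzero components of $Du$, divided by $Mr^{-a-1}$, are
\[
D_{rr}=-af,\qquad D_{\theta\theta}=(a-1)f-kv,\qquad D_{\phi\phi}=f+kv,\qquad 2D_{r\theta}=\frac{\gamma}{\eps},
\]
where $\gamma=f'-(a+1)\eps^2v$. Put
\begin{equation}\label{mu}
A=D_{rr}^2+D_{\theta\theta}^2+D_{\phi\phi}^2,\qquad \mu=(\gamma^2+2\eps^2A)^{\frac{p-2}{2}},\qquad \tau=\mu\gamma,\qquad g=vf-\tau .
\end{equation}
The nonzero components of the momentum flux $\Pi=u\otimes u+PI-S(Du)$, divided by $M^2r^{-2a}$, are then
\[
\Pi_{\theta\theta}=t,\qquad \Pi_{r\theta}=\eps g,\qquad \Pi_{\phi\phi}=t-\eps^2d_1,\qquad \Pi_{rr}=t+f^2+\eps^2d_2,
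\]
where
\[
d_1=v^2+2\mu(\kappa f+2kv),\qquad d_2=-v^2+2\mu\big((2a-1)f-kv\big),
\]
and the unknown $t(\xi)$ replaces the pressure through
\begin{equation}\label{pressure}
P=M^2r^{-2a}\big(t-\eps^2v^2+2\eps^2\mu D_{\theta\theta}\big).
\end{equation}
For such a $(-2a)$-homogeneous tensor, $\dive\Pi=0$ means
\begin{align*}
&(2-2a)\Pi_{rr}+\frac{1}{\sin\theta}\partial_\theta(\sin\theta\,\Pi_{r\theta})-\Pi_{\theta\theta}-\Pi_{\phi\phi}=0,\\
&(3-2a)\Pi_{r\theta}+\partial_\theta\Pi_{\theta\theta}+\cot\theta\,(\Pi_{\theta\theta}-\Pi_{\phi\phi})=0 .
\end{align*}
Hence, away from the axis, \eqref{NS} is equivalent to
\begin{equation}\label{ode}
\left\{
\begin{aligned}
v'+kv&=-\kappa f,\\
f'&=\gamma+(a+1)\eps^2v,\\
g'+kg&=\lambda f^2+2at+\eps^2(\lambda d_2-d_1),\\
t'&=-\eps^2\big((3-2a)g+kd_1\big),
\end{aligned}
\right.
\end{equation}
in which $\gamma$ is determined by $\mu\gamma=\tau=vf-g$.

The viscosity degenerates where $Du=0$. To have uniqueness for the initial value problem we modify it there. Fix a smooth, positive, nondecreasing function $m$ on $[0,\infty)$ with $m(z)\ge z^{(p-2)/2}$, and with equality for $z\ge1$. From now on $\mu$ in \eqref{mu}--\eqref{ode} is replaced by
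\[
\mu=\eps^{2(p-2)}\,m\big(\eps^{-4}(\gamma^2+2\eps^2A)\big).
\]
Then $\gamma\mapsto\mu\gamma$ is a diffeomorphism of $\R$, and \eqref{ode} is a smooth system for $(v,f,g,t)$ in $0<\xi<\pi/\eps$. It coincides with the original system wherever
\begin{equation}\label{nondeg}
\gamma^2+2\eps^2A>\eps^4 .
\end{equation}
We will verify \eqref{nondeg} for the solutions we construct. The initial conditions are
\begin{equation}\label{init}
v(0)=g(0)=0,\qquad f(0)=b\ge1,\qquad t(0)=-\tfrac12 .
\end{equation}

The next lemma gives a family of solutions, with parameters $(b,\eps)$, which are regular at the north pole. For $p=2$ the no-swirl solutions regular at a pole were determined explicitly by Li, Li and Yan \cite{LLY}. As in that paper, we use $\cos\theta$ as the variable near the pole.

\begin{lem}\label{lem_local}
Problem \eqref{ode}, \eqref{init} has a solution near $\xi=0$, depending continuously on $(b,\eps)$, for which \eqref{ansatz} and \eqref{pressure} are smooth across the positive $x_3$-axis.
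\end{lem}

\begin{proof}
Let $s=(1-\cos\theta)/\eps^2$, $y=v/\rho$ and $h=g/\rho$. Then $ds=\rho\,d\xi$, $\rho^2=s(2-\eps^2s)$ and $kv=(1-\eps^2s)y$. The first equation of \eqref{ode} gives $\kappa f+2kv=-\rho^2y_s$, and the problem becomes
\begin{align*}
y(s)&=-\frac{\kappa}{2-\eps^2s}\int_0^1f(sz)\,dz,\\
t_s&=-\eps^2\big((3-2a)h+(1-\eps^2s)(y^2-2\mu y_s)\big),\qquad t(0)=-\tfrac12,\\
h(s)&=\frac{1}{2-\eps^2s}\int_0^1\big[\lambda f^2+2at+\eps^2(\lambda d_2-d_1)\big](sz)\,dz,\\
f_s&=\frac{yf-h}{\mu}+(a+1)\eps^2y,\qquad f(0)=b .
\end{align*}
At $s=0$ we have $A\ge1$, so \eqref{nondeg} holds nearby. There $\mu^{2/(p-2)}=\tau^2\mu^{-2}+2\eps^2A$. By the implicit function theorem, $\mu$ is an analytic function of $A$ and $\tau^2=\rho^2(yf-h)^2$.

The equations determine $f_s(0)$ and $h(0)$. Consider pairs $(f_s,h)$ of holomorphic functions in $\{|s|<s_0\}$, real for real $s$, within distance $1$ of these constants in the supremum norm. Given a pair, compute $f$, $y$, $\mu$ and $t$ in this order. These functions, as well as $d_1$ and $d_2$, differ from their values at $0$ by $O(s_0)$, and depend on the pair with Lipschitz constants $O(s_0)$. Define a new $h$ by the third equation, and then a new $f_s$ by inserting the new $h$ in the numerator in the fourth. For small $s_0$, locally uniformly in $(b,\eps)$, this map is a contraction.

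Thus $f,y,\mu,t$ are analytic in $\cos\theta$ near $\theta=0$. Since $\eps v\,e_\theta=y(\cos\theta\,e_r-e_3)$ and $v^2=\rho^2y^2$, both $u$ and $P$ are smooth across the axis.
\end{proof}

We continue this solution in $\xi$ and write $X=(v,f,g)$, with $|X|$ the maximum norm. The solution exists as long as $X$ stays bounded and $\xi<\pi/\eps$, because $t$ does not appear on the right side of its own equation.

When $\eps\to0$ we are led to the \emph{limit system}
\begin{equation}\label{lim}
v'+kv=-\kappa f,\qquad f'=\sigma(\tau),\qquad g'+kg=\lambda f^2-a,\qquad \tau=vf-g .
\end{equation}
Given $b^*>1$, we call a \emph{bounded} $C^1$ solution of \eqref{lim} on an interval $I$ \emph{admissible} if it is of one of the following two types.
\begin{itemize}
\item \emph{Axial}: $\rho=\xi$, $k=1/\xi$, $I=[0,T]$ with $T>0$, $v(0)=g(0)=0$ and $1\le f(0)\le b^*$.
\item \emph{Planar}: $\rho=1$, $k=0$ and $I=(-\infty,T]$.
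\end{itemize}
In both cases we allow $T=\infty$, and then $I$ is open on the right. Since $\sigma$ is not Lipschitz, solutions of \eqref{lim} need not be unique. We will never use uniqueness for \eqref{lim}.

\begin{lem}\label{lem_cpt}
Let $\eps_i\to0$, $b_i\in[1,b^*]$ and $0\le\xi_i\le T_i\le\theta_0/\eps_i$. Suppose that the corresponding solutions $X_i$ are uniformly bounded on $[0,T_i]$. Then they are uniformly Lipschitz there, and $t_i=-\frac12+O(\eps_i)$. If moreover $\inf T_i>0$, then along a subsequence one of the following holds.

(i) $\xi_i$ converges, and $X_i$ converges locally uniformly to an axial solution with $T=\lim T_i$.

(ii) $\xi_i\to\infty$, and $X_i(\xi_i+\cdot)$ converges locally uniformly to a planar solution with $T=\lim(T_i-\xi_i)$.

\noindent In both cases, if $T<\infty$, then $X_i(T_i)$ converges to the value of the limit at $T$.
\end{lem}

\begin{proof}
We omit the index $i$. For $\theta\le\theta_0$,
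\begin{equation}\label{avg}
\frac{|k|}{\rho}\int_0^\xi\rho=\frac{|\cos\theta|}{1+\cos\theta}\le C .
\end{equation}
So $kv$ and $A$ are bounded. Since $|\gamma|^{p-1}\le|\tau|$, the functions $\gamma,\mu,f',d_1,d_2$ are bounded as well. Moreover $\mu-|\gamma|^{p-2}\to0$ uniformly, and hence $f'-\sigma(\tau)\to0$ uniformly.

For $\xi\le1$ we have $f=b+O(\xi)$, $v=O(\xi)$ and $kv=-\kappa b/2+O(\xi)$, so $d_1=O(\xi)$. For $\xi\ge1$, $k$ is bounded. Thus $kd_1$ is bounded, $t'=O(\eps^2)$ and $t=-\frac12+O(\eps)$. The third equation of \eqref{ode} and \eqref{avg} now bound $kg$ and $g'$. The rest follows from the Arzel\`a-Ascoli theorem and the integrated form of the equations, since $k\to1/\xi$ in case (i) and $k(\xi_i+\cdot)\to0$ in case (ii).
\end{proof}

\begin{rmk}\label{rmk2}
If $p=2$, then $\lambda=0$, and the equation for $g$ in \eqref{lim} has no bounded solution on a half line. For $p>2$ the term $\lambda f^2$ can balance the pressure term $-a$ on average. This is what permits an arbitrarily long array of jets.
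\end{rmk}

\section{Existence of homogeneous solutions}

\subsection{Framework of proofs}

Two conditions have to be met at $\xi=\theta_0/\eps$. For Theorem \ref{thm1} they are $v=g=0$, with $\theta_0=\pi/2$. For Theorem \ref{thm2} they are $v=f=0$. We first impose the single condition $\Psi(X)=0$, where
\[
\Psi(X)=\max\{v,\ g+2v-3\}.
\]
We use $\Psi$ in place of $v$ because its vanishing at one point bounds the solution at all earlier points. The parameters satisfying this condition contain continua, and along them the endpoint of the solution winds around the line $\{f=1,\ \tau=0\}$ more and more often as $\eps\to0$. The winding produces both pairs of boundary conditions.

We call an admissible solution \emph{balanced} if either $T=\infty$, or $T<\infty$ and $\Psi(X(T))=0$. The following proposition is proved in Section 4.

\begin{prop}\label{prop}
There are constants $R>b^*>1$, depending only on $p$, such that admissible solutions of \eqref{lim} have the following properties.

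(i) A balanced solution satisfies $|X|\le R$ on $I$.

(ii) An axial solution with $f(0)=1$ is given by $X=(-\kappa\xi/2,\,1,\,-\kappa\xi/2)$. An axial solution with $f(0)=b^*$ has $T<\infty$, and if $\Psi(X(T))\le0$, then $|X|\le R$ on $I$.

(iii) Suppose that a balanced solution has $\tau(\xi_0)=0$ and $0\le f(\xi_0)\le1$ at some $\xi_0\in I$. Then it is axial, $f(\xi_0)<1$, and either $v(\xi_0)>0$ or $\xi_0=T$.

(iv) For a planar solution with $I=\R$, $f$ takes negative values, and there are $\xi_1<\xi_2$ such that $f>1$ on $[\xi_1,\xi_2]$ and $\tau(\xi_1)>0>\tau(\xi_2)$.
\end{prop}

We also need the one-dimensional case of the Leray-Schauder continuation principle.

\medskip
\noindent\textbf{Theorem B (\cite{LS})} \emph{Let $G$ be a continuous real function on $[b_1,b_2]\times[\eps_1,\eps_2]$, negative on $\{b=b_1\}$ and positive on $\{b=b_2\}$. Then $G^{-1}(0)$ contains a compact connected set which meets both $\{\eps=\eps_1\}$ and $\{\eps=\eps_2\}$.}

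\subsection{The zero set of the shooting function}

For $b\in[1,b^*]$, let $T_*=T_*(b,\eps)$ be the first point of $[0,\theta_0/\eps]$ at which the solution of \eqref{ode}, \eqref{init} satisfies $|X|=R+2$. If there is no such point, let $T_*=\theta_0/\eps$. Define
\[
\Phi(b,\eps)=\Psi(X(T_*)),\qquad \mathcal Z=\{(b,\eps)\in[1,b^*]\times(0,\eps_0]:\ \Phi(b,\eps)=0\}.
\]
Here $\eps_0>0$ depends only on $p$ and $\theta_0$, and will be decreased finitely many times.

\begin{lem}\label{lem_bound}
For small $\eps_0$ and all $\eps\le\eps_0$ the following hold.

(i) If $\Psi(X(T))=0$ for some $T\in(0,T_*]$, then $|X|<R+1$ on $[0,T]$. In particular $T_*=\theta_0/\eps$ on $\mathcal Z$.

(ii) $\Phi(1,\eps)<0<\Phi(b^*,\eps)$.

(iii) The sets $\{\Phi>0\}$ and $\{\Phi<0\}$ are relatively open in $[1,b^*]\times(0,\eps_0]$.
\end{lem}

\begin{proof}
(i) Otherwise there are $\eps_i\to0$ and $\xi_i\le T_i\le T_*(b_i,\eps_i)$ with $\Psi(X_i(T_i))=0$ and $|X_i(\xi_i)|\ge R+1$. The Lipschitz bound and $|X_i(0)|<R$ give $\inf T_i>0$. Lemma \ref{lem_cpt} produces a balanced solution which contradicts Proposition \ref{prop} (i).

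(ii) Let $b=1$ or $b=b^*$, and let $\eps_i\to0$. Apply Lemma \ref{lem_cpt} with $\xi_i=0$ and $T_i=T_*(b,\eps_i)$. The limit is bounded, so $T<\infty$ in both cases by Proposition \ref{prop} (ii). Therefore $|X(T)|=R+2$. By the same part of the proposition, $\Psi(X(T))<0$ if $b=1$ and $\Psi(X(T))>0$ if $b=b^*$. Since the sequence was arbitrary, (ii) follows.

(iii) If $|X|<R+2$ on $[0,\theta_0/\eps]$, then $\Phi$ is continuous near $(b,\eps)$. If not, choose $\xi_1<T_*$ with $|X(\xi_1)|>R+1$. By (i), $\Psi(X)$ has no zero on $[\xi_1,T_*]$, so $\Phi$ is nonzero and has the sign of $\Psi(X(\xi_1))$. The conditions $\xi_1<T_*$ and $|X(\xi_1)|>R+1$, and the sign of $\Psi(X(\xi_1))$, persist for nearby parameters.
\end{proof}

By this lemma, $\mathcal Z$ is relatively closed, and Theorem B applies to $G=(\sgn\Phi)\operatorname{dist}(\cdot,\mathcal Z)$. So for every $\eps_1\in(0,\eps_0)$, $\mathcal Z$ contains a compact connected set which meets $\{\eps=\eps_1\}$ and $\{\eps=\eps_0\}$.

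\begin{lem}\label{lem_Z}
For small $\eps_0$ there are $c,L>0$ such that, for $(b,\eps)\in\mathcal Z$, the following hold.

(i) $|f-1|+|\tau|\ge c$ and \eqref{nondeg} hold on $[0,T_*]$.

(ii) If $\tau(T_*)=0$ and $f(T_*)<1$, then $f(T_*)<0$.

(iii) Every subinterval of $[0,T_*]$ of length $L$ contains a point where $f<0$, and a point where $\tau=0$ and $f>1$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem_cpt} to a sequence in $\mathcal Z$ with $\eps_i\to0$ and $T_i=\theta_0/\eps_i$. Every limit is balanced, and every axial limit has $T=\infty$.

By Proposition \ref{prop} (iii), no limit passes through $(f,\tau)=(1,0)$. This gives the first inequality in (i). No planar limit passes through $(f,\tau)=(0,0)$, and an axial limit can do so only at a point $\xi_0>0$ with $v(\xi_0)>0$. Hence also $|f|+|kv|+|\tau|\ge c$ for some $c>0$ and small $\eps_0$. We have $5A\ge(|f|+|kv|)^2$, and $\gamma-\sigma(\tau)\to0$ uniformly as $\eps\to0$. So $\gamma^2+A$ has a positive lower bound, and \eqref{nondeg} follows for small $\eps_0$.

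If (ii) failed along a sequence, a planar limit would have $\tau(T)=0$ and $0\le f(T)\le1$, contrary to Proposition \ref{prop} (iii).

If (iii) failed on intervals whose lengths tend to infinity, take $\xi_i$ to be their midpoints. The limit is planar with $I=\R$. Proposition \ref{prop} (iv) and the intermediate value theorem then give a contradiction.
\end{proof}

For $(b,\eps)\in\mathcal Z$, the complex function $(f-1)-\mathrm{i}\tau$ has no zero on $[0,T_*]$, and it is positive at $\xi=0$. Let $\vartheta(\xi)$ be its continuous argument with $\vartheta(0)=0$, and set $\Theta(b,\eps)=\vartheta(T_*)$.

\begin{lem}\label{lem_wind}
For small $\eps_0$, $\Theta$ is continuous on $\mathcal Z$, and $\Theta\to+\infty$ uniformly on $\mathcal Z$ as $\eps\to0$.
\end{lem}

\begin{proof}
Continuity follows from continuous dependence on the parameters. From \eqref{ode}, $\kappa+\lambda=a$ and the estimates in the proof of Lemma \ref{lem_cpt},
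\[
\tau'+k\tau=v\gamma+a(1-f^2)+O(\eps).
\]
We have $\vartheta\in2\pi\mathbb Z$ exactly where $\tau=0$ and $f>1$. At such a point $\xi>0$, $\gamma=0$ and $f\ge1+c$, so $\tau'<0$ and $\vartheta'>0$ if $\eps_0$ is small. Thus $\vartheta$ crosses multiples of $2\pi$ only upwards. By Lemma \ref{lem_Z} (iii), there is a crossing in every subinterval of $[0,\theta_0/\eps]$ of length $L$.
\end{proof}

\subsection{Solutions in the whole space and in cones}

Let $j$ be any integer such that $(2j-1)\pi$ exceeds the maximum of $\Theta$ on $\mathcal Z\cap\{\eps=\eps_0\}$. By Lemma \ref{lem_wind} and Theorem B, there is a compact connected set $\mathcal C_j\subset\mathcal Z$ on which $\Theta$ takes a value below $(2j-1)\pi$ and a value above $2j\pi$.

\medskip
\noindent\emph{Proof of Theorem \ref{thm1}:} Take $\theta_0=\pi/2$, and choose $(b_j,\eps_j)\in\mathcal C_j$ with $\Theta=2j\pi$. At $T_*$ we have $\tau=0$ and $f>1$, so $g+2v=v(f+2)$. If $v(T_*)$ were negative, then $\Psi(X(T_*))$ would be negative. Hence $v(T_*)=0$, and then $g(T_*)=0$.

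System \eqref{ode} is invariant under
\[
\xi\mapsto\pi/\eps-\xi,\qquad (v,f,g,t)\mapsto(-v,f,-g,t).
\]
By uniqueness at $\xi=T_*$, the solution continues by this reflection to $[0,\pi/\eps_j]$. By Lemma \ref{lem_Z} (i), it satisfies \eqref{nondeg}. So it solves the system with the original viscosity, and $Du\ne0$. By Lemma \ref{lem_local} and the symmetry, \eqref{ansatz} and \eqref{pressure} define a solution $(u^j,P^j)\in C^\infty(\R^3\setminus\{0\})$ of \eqref{NS}.

The function $\Theta$ is bounded on each compact set $\mathcal Z\cap\{\eps\ge\eps_1\}$, so $\eps_j\to0$. Hence $u_r^j(0)=b_j\eps_j^{-p/(3-p)}\to\infty$. The statement about sign changes follows from Lemma \ref{lem_Z} (iii). \qed

\medskip
\noindent\emph{Proof of Theorem \ref{thm2}:} Let $\mathcal B=\{(2j-1)\pi\le\Theta\le2j\pi\}\subset\mathcal C_j$. The two sets
\[
\{\Theta\le(2j-1)\pi\}\cup\big(\mathcal B\cap\{f(T_*)\le0\}\big),\qquad
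\{\Theta\ge2j\pi\}\cup\big(\mathcal B\cap\{f(T_*)\ge0\}\big)
\]
are closed and nonempty, and they cover $\mathcal C_j$. So they have a common point $(b_j,\eps_j)$. Where $\Theta=(2j-1)\pi$ we have $f(T_*)<0$ by Lemma \ref{lem_Z} (ii). Where $\Theta=2j\pi$ we have $f(T_*)>1$. The common point therefore lies in $\mathcal B$ and has $f(T_*)=0$.

On $\mathcal B$ we have $\tau(T_*)\ge0$. Thus $g+2v=2v-\tau\le2v$ at $T_*$, and $\Psi(X(T_*))=0$ forces $v(T_*)=0$. This is the no-slip condition at $\theta=\theta_0$. The other assertions follow as in the previous proof. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor1}:} The case $p=2$ is Theorem A. If $\frac{11}5\le p<3$, then $a\ge\frac32$, and no nonzero $(-a)$-homogeneous field is in $L^2_{loc}(\R^3)$.

Let $2<p<\frac{11}5$, so that $1<a<\frac32$, and let $(u,P)$ be a solution from Theorem \ref{thm1}. Then $u\in L^2_{loc}$, and $u\in W^{1,q}_{loc}$ for $q<\frac3{a+1}=\frac32(3-p)$. This range includes $q=p-1$. In particular $\dive u=0$ in $\R^3$. The tensor $\Pi$ is in $L^1_{loc}$, and $\dive\Pi$ is a distribution supported at the origin which is homogeneous of degree $-2a-1\in(-4,-3)$. A nonzero homogeneous distribution supported at the origin has integer degree. Hence $\dive\Pi=0$ in $\R^3$, and $u$ is a very weak solution. \qed

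\section{Bounded solutions of the limit system}

In this section we prove Proposition \ref{prop}. Throughout, $X=(v,f,g)$ is an admissible solution of \eqref{lim}. The number $b^*$ is arbitrary until it is fixed in Lemma \ref{lem_bstar}.

Let $p'=p/(p-1)\in(1,2)$, and for $\beta\in\R$ set
\[
Z_\beta=g+\beta v=v(f+\beta)-\tau,\qquad E=\frac{|\tau|^{p'}}{p'}+a\Big(\frac{f^3}{3}-f\Big).
\]
Then \eqref{lim} gives
\begin{align}
Z_\beta'+kZ_\beta&=q_\beta(f):=\lambda f^2-\beta\kappa f-a,\label{Z}\\
\tau'+k\tau&=v\sigma(\tau)+a(1-f^2),\label{tau}\\
E'&=v\sigma(\tau)^2-k|\tau|^{p'}.\label{E}
\end{align}
At each point, $-\tau$ is the value of $Z_\beta$ for $\beta=-f$. In the axial case $kv=-\kappa\xi^{-2}\int_0^\xi zf(z)\,dz$. So in both cases, for $C\ge0$,
\begin{equation}\label{kv}
-1\le f\le C\ \text{ on }I\cap(-\infty,\xi]\quad\Longrightarrow\quad -\frac{\kappa C}{2}\le k(\xi)v(\xi)\le\frac\kappa2 .
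\end{equation}
We will also use the following elementary fact, in which $c,k_0>0$:
\begin{equation}\label{comp}
Y'+kY\ge c\ \text{ and }\ 0\le k\le k_0\ \text{ on }[\xi_1,\xi_2]\quad\Longrightarrow\quad Y\ge\min\Big\{Y(\xi_1),\frac{c}{k_0}\Big\}\ \text{ there}.
\end{equation}

\begin{lem}\label{lem_sign}
Each of $v$ and $f$ takes both signs on every half line contained in $I$.
\end{lem}

\begin{proof}
Suppose that $v\ge0$, or that $v\le0$, on a half line. Translating towards its infinite end and passing to a limit, we get a planar solution on $\R$ with the same property. By \eqref{E}, $E$ is monotone along it. After a second translation and limit, $E$ is constant, so $v\sigma(\tau)^2\equiv0$.

On a component of $\{v\ne0\}$ we then have $\tau=0$. By \eqref{tau}, $f\equiv\pm1$ there, so $v$ is affine and nonconstant. This is impossible, since $v$ is bounded and vanishes at the finite endpoints of the component. Hence $v\equiv0$, $f\equiv0$ and $g'=-a$, contradicting boundedness.

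If $f$ had one sign on a half line, then $\rho v$ would be monotone there, and $v$ would have one sign on a smaller half line.
\end{proof}

\begin{lem}\label{lem_exit}
If $f(\xi_0)<-1$, then $T<\infty$ and $f<-1$ on $[\xi_0,T]$.
\end{lem}

\begin{proof}
Since $f$ is positive at some earlier point, there is $\xi_1<\xi_0$ with $f(\xi_1)<-1$ and $\tau(\xi_1)<0$. By \eqref{tau}, $\tau'<0$ whenever $\tau=0$ and $f<-1$. So $\tau<0$ on $[\xi_1,T]$. Lemma \ref{lem_sign} gives $T<\infty$.
\end{proof}

Thus $I_0:=\{\xi\in I: f(\xi)\ge-1\}$ is an initial subinterval of $I$.

\begin{lem}\label{lem_ftau}
Suppose that $v\le V$ on $I$, where $V\ge1$. Then on $I_0$
\begin{equation}\label{ascent}
\tau\le1+(V+2)(f+1),
\end{equation}
and $|f|+|\tau|$ is bounded by a constant depending only on $p$, $V$ and $b^*$.
\end{lem}

\begin{proof}
On a component $J$ of $\{\tau\neq0\}\cap I_0$, $f$ is monotone. By Lemma \ref{lem_sign}, $J$ has a finite left endpoint $\alpha$, and $\tau(\alpha)=0$.

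Let $\tau>0$ on $J$. Then $f(\alpha)\le1$ by \eqref{tau}. Wherever $\tau\ge1$, \eqref{tau} gives $\tau'\le(V+2)f'$, and \eqref{ascent} follows. In particular $f'\le1+\tau\le Cf$ for $f\ge1$. So there are $C_0>1$ and $c>0$, depending on $p$ and $V$, such that $\tau'\le-f^2/2\le-cff'$ on the part of $J$ where $f\ge C_0$. There $\tau+cf^2/2$ decreases. This bounds $f$ and $\tau$ on $J$.

Since $f$ increases only on such intervals, and is at most $b^*$ at the initial point or along a sequence tending to $-\infty$, $f$ is bounded on $I_0$ as claimed. Finally, let $\tau<0$ on $J$. Wherever $\tau\le-1$ we have $-\tau'\le V|f'|+af^2\le C|f'|$. Integrating, we bound $|\tau|$ on $J$.
\end{proof}

Put $K=8/\kappa$, so that $q_K(f)=\lambda f^2-8f-a$. Since $\lambda>0$, we can fix $F\ge2$ such that
\begin{equation}\label{qK}
q_K(f)\ge1\qquad\text{for }f\le-1\text{ and for }f\ge F.
\end{equation}
In the next two proofs, $c$ and $C$ denote positive constants depending only on $p$. The first shows that a large positive value of $v$ creates a strong jet, after which $\Psi$ stays positive.

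\begin{lem}\label{lem_up}
There is $V_0\ge1$, depending only on $p$, such that if $T=\infty$ or $\Psi(X(T))\le0$, then $v\le V_0$ on $I$.
\end{lem}

\begin{proof}
By the hypothesis and Lemma \ref{lem_sign}, every component of $\{v>0\}$ is a bounded interval with $v=0$ at both ends. It lies in $I_0$, since $\rho v$ increases on $I\setminus I_0$. Suppose that $\sup v$ is large. Choose a component on which the maximum $V=v(\xi_1)$ satisfies $v\le2V$ on $I$. By \eqref{kv}, $k\le1/(2V)$ on $[\xi_1,T]$.

\textbf{Step 1.} \emph{$f$ rises to $4F$.} At $\xi_1$ we have $v'=0$ and $0\ge v''=-\kappa f'+k^2v$. Hence $\tau(\xi_1)\ge0$, and $f(\xi_1)=-kv/\kappa\in[-\frac12,0]$. By \eqref{ascent}, $-3V\le g(\xi_1)\le0$ for large $V$. On $[\xi_1,\xi_1+5]$, as long as $-1\le f\le4F$, \eqref{lim} gives
\[
|v-V|\le C,\qquad -3V-C\le g\le C.
\]
In particular $v>0$, so the endpoint $T$ is not reached.

While $f\le\frac12$, \eqref{tau} shows that $\tau$ stays nonnegative and $(\rho\tau)'\ge\frac34\rho$. So $\tau\ge\frac38(\xi-\xi_1)$, and $f$ reaches $\frac12$ no later than $\xi_1+4$. From then on $\tau=vf-g\ge V/2-C$. Hence $f$ reaches $4F$ at some $\xi_2\le\xi_1+5$. Since $K\ge8$, $Z_K(\xi_2)\ge2V$.

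\textbf{Step 2.} \emph{$T<\infty$ and $Z_K(T)\ge cV-C$.} By \eqref{Z}, \eqref{comp} and \eqref{qK}, $Z_K\ge2V$ as long as $f\ge F$. If this lasts up to $T$, the claim follows from Lemma \ref{lem_sign}. Otherwise let $\xi_3$ be the first point after $\xi_2$ with $f=F$.

At the last point before $\xi_3$ where $f=4F$, we have $Z_{-4F}=-\tau\ge0$. Since $q_{-4F}\ge q_K>0$ on $[F,\infty)$, we get $Z_{-4F}(\xi_3)\ge0$. As $Z_\beta$ is affine in $\beta$, it follows that $Z_\beta(\xi_3)\ge cV$ for all $\beta\in[-F,K]$. By \eqref{Z}, on $[\xi_3,\xi_3+1]\cap I$ and as long as $-2\le f\le F$,
\begin{equation}\label{pass}
Z_\beta\ge cV-C\qquad\text{for all }\beta\in[-F,K].
\end{equation}
Taking $\beta=-f$, we see that $\tau\le-(cV-C)$. So for large $V$, $f$ decreases and falls below $-1$ before $\xi_3+1$, unless $T$ is reached first. Once $f<-1$, Lemma \ref{lem_exit}, \eqref{comp} and \eqref{qK} give the claim.

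Since $v(T)\le0$, we obtain $Z_2(T)\ge Z_K(T)>3$ for large $V$. This contradicts $\Psi(X(T))\le0$.
\end{proof}

\begin{lem}\label{lem_bstar}
If $b^*$ is large enough, depending only on $p$, then every axial solution with $f(0)=b^*$ has $T<\infty$ and $Z_K\ge0$ on $I$.
\end{lem}

\begin{proof}
Let $b^*>2F$. If $f>F$ on $I$, the assertion follows from \eqref{Z}, \eqref{qK} and Lemma \ref{lem_sign}. Otherwise let $\xi_3$ be the first point with $f=F$. On $(0,\xi_3]$ we have $v<0$, and $\tau<0$ by \eqref{tau}. So $f\le b^*$ there, and
\[
|f'|\le1+|vf|+|g|\le1+C(b^*)^2\xi .
\]
Thus $f\ge b^*/2$ on $[0,c(b^*)^{-1/2}]$. For large $b^*$ and $\beta\le K$ we obtain
\[
\xi_3Z_\beta(\xi_3)\ge\xi_3Z_K(\xi_3)=\int_0^{\xi_3}z\,q_K(f(z))\,dz\ge c\,(b^*+\xi_3^2).
\]
On $[\xi_3,\xi_3+1]\cap I$, as long as $-2\le f\le F$, it follows that
\[
Z_\beta\ge c\,\frac{b^*+\xi_3^2}{\xi_3+1}-C\ge c\sqrt{b^*}-C\qquad\text{for all }\beta\in[-F,K].
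\]
As after \eqref{pass}, $f$ falls below $-1$ before $\xi_3+1$, unless $T$ is reached first. After that $\rho Z_K$ increases, and $T<\infty$ by Lemma \ref{lem_exit}.
\end{proof}

We fix such a $b^*$. All constants below depend only on $p$.

\begin{lem}\label{lem_low}
There is $W>0$ with the following property. Suppose that $T=\infty$ or $\Psi(X(T))\le0$, and that $v<-W$ somewhere. Then $T<\infty$, $\Psi(X(T))<0$ and $Z_K(T)<0$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem_ftau} and \ref{lem_up}, $|f|,|\tau|\le C_1$ on $I_0$ for some $C_1\ge1$. Let $\beta=2+\lambda C_1/\kappa$, so that $q_\beta\le-a$ on $[0,C_1]$. Choose $\delta\in(0,\frac14)$ with $q_\beta\le-\frac12$ on $[-2\delta,C_1]$. Then also $q_\delta\le-\frac12$ on $[-2\delta,0]$. Let $W>C_1/\delta$ be large.

There is $\xi_1$ with $v(\xi_1)=-W$ and $v'(\xi_1)\le0$. Then $f(\xi_1)\ge0$, so $\xi_1\in I_0$ and $Z_\delta(\xi_1)<0$. By \eqref{kv}, $k\le C_1/(2W)$ on $[\xi_1,T]$. Let $J\subset I$ be the maximal interval starting at $\xi_1$ on which $v\le-C_1/\delta$.

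At a point of $J\cap I_0$, the inequality $Z_\delta\le0$ implies $f\ge-2\delta$. The equality $Z_\delta=0$ implies $-2\delta\le f\le0$, and hence $Z_\delta'<0$. By continuity, $J\subset I_0$, and $Z_\delta<0$ and $f\ge-2\delta$ on $J$.

Now \eqref{comp} applies to $Y=-Z_\beta$ with $c=\frac12$. Since $Y(\xi_1)\ge2W-C_1\ge W/C_1$, we find
\[
\frac{W}{C_1}\le-Z_\beta\le(C_1+\beta)|v|+C_1\qquad\text{on }J.
\]
For large $W$ this gives $v<-C_1/\delta$ on $J$, so $J$ extends to $T$. By Lemma \ref{lem_sign}, $T<\infty$. At $T$ we have $v<0$ and $Z_K\le Z_2\le Z_\delta<0$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{prop}:} We begin with (i) and the second statement of (ii). Suppose that the solution is balanced, or that it is axial with $f(0)=b^*$ and $\Psi(X(T))\le0$. In the latter case $T<\infty$ by Lemma \ref{lem_bstar}. Lemmas \ref{lem_up}--\ref{lem_low} give $-W\le v\le V_0$ on $I$, and Lemma \ref{lem_ftau} bounds $X$ on $I_0$.

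It remains to consider $I\setminus I_0=(\alpha,T]$, if this set is nonempty. Here $T<\infty$, $v(T)\le0$ and $g(T)\le3+2W$. From
\[
0\ge\rho(T)v(T)\ge\rho(\alpha)\big(v(\alpha)+\kappa(T-\alpha)\big)
\]
we get $T-\alpha\le W/\kappa$. In the axial case $\alpha$ is bounded below by a positive constant, since $f$ passes from $f(0)\ge1$ to $-1$ with bounded slope. So $\rho(T)/\rho(\alpha)$ is bounded. The function $\rho g+a\int_\alpha^\xi\rho$ is nondecreasing, and $g$ is bounded below at $\alpha$ and above at $T$. Therefore $g$ is bounded on $[\alpha,T]$. Finally $|f'|\le1+|v||f|+|g|$, and Gronwall's inequality bounds $f$. This defines $R$, which we take larger than $b^*$.

For the first statement of (ii), note that
\begin{equation}\label{Emin}
E+\frac{2a}{3}=\frac{|\tau|^{p'}}{p'}+\frac a3(f-1)^2(f+2).
\end{equation}
If $f(0)=1$, this quantity vanishes at $0$. It is nonincreasing as long as $f>0$, because then $v\le0$. Hence $f\equiv1$, and $v$ and $g$ are found by integration.

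To prove (iii), we distinguish two cases.

\textbf{Case 1.} $v(\xi_0)<0$, or $v(\xi_0)=0$ and $\xi_0<T$. We show that this case cannot occur. If $\xi_0=T$, then $Z_2(T)=v(f+2)<0$, so $\Psi(X(T))<0$, a contradiction. Let $\xi_0<T$. If $f(\xi_0)=0$, then $\tau'(\xi_0)=a>0$. So in any event $f>0$, $v<0$ and $E<0$ just to the right of $\xi_0$. As long as $f>0$, $v$ remains negative and $E$ does not increase. Since $E\ge0$ when $f=0$, these inequalities persist up to $T$. By Lemma \ref{lem_sign}, $T<\infty$. By \eqref{Emin}, $|\tau(T)|^{p'}<2ap'/3<3$. Hence $Z_2(T)<3$ and $\Psi(X(T))<0$, again a contradiction.

\textbf{Case 2.} $v(\xi_0)>0$, or $v(\xi_0)=0$ and $\xi_0=T$. Then $v>0$ just to the left of $\xi_0$; in the second alternative this holds because $f>0$ there. Let $\alpha$ be the last zero of $v$ before $\xi_0$. Then $f(\alpha)\le0$, so $\alpha>0$ in the axial case. By Lemma \ref{lem_exit}, $f\ge-1$ on $[\alpha,\xi_0]$. Thus $E(\alpha)\ge0\ge E(\xi_0)$.

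In the planar case, \eqref{E} forces $f$ to be constant on $[\alpha,\xi_0]$. The constant is $0$, so $v=0$ there, which is false. So the solution is axial. By \eqref{E} and \eqref{Emin}, $\rho^{p'}(E+2a/3)$ is nondecreasing on $[\alpha,\xi_0]$. It is therefore positive at $\xi_0$, and $f(\xi_0)\ne1$. This proves (iii).

Finally we prove (iv). By Lemma \ref{lem_sign}, $f$ takes negative values near both ends of $\R$. If $f\le1$ everywhere, then $|f|\le1$ by Lemma \ref{lem_exit}, and $g'\le\lambda-a=-\kappa$, which contradicts boundedness. So $\{f>1\}$ has a bounded component. The points $\xi_1$ and $\xi_2$ are found in it by the mean value theorem. \qed

\end{document}
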